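\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmBKM}{Theorem BKM}
\newtheorem*{thmKM}{Theorem KM}
\newtheorem*{thmV}{Theorem V}
\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cW}{\mathcal{W}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}\newcommand{\fn}{\mathfrak{n}}\newcommand{\sH}{\mathsf{H}}
\newcommand{\ve}{\varepsilon}
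\newcommand{\SL}{\operatorname{SL}}\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Linear forms with prime coefficients\\ and metric Diophantine approximation on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Khintchine--Groshev theorem on every smooth non-degenerate manifold for linear forms in which any prescribed coefficients, or all of them, are prime. Both convergence and divergence are established for all non-increasing approximating functions. This solves the dual form of the problem, raised by Baier and Ghosh, of finding Khintchine type theorems on manifolds under prime restrictions. In particular, it settles the analogue of the Mahler--Baker problem for polynomials with prime coefficients. The main step is an upper bound sieve for pairs of forms with close roots on a curve. It combines quantitative non-divergence with expansion in $\SL_{n+1}(\Z/m\Z)$ and needs no equidistribution theorem in the space of lattices.
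\end{abstract}

\section{Introduction}

Dirichlet's theorem produces integer linear forms that are small at a given point, but it says nothing about the arithmetic of their coefficients. In this paper we determine how small a form can be at almost every point of a manifold when its coefficients have to be prime.

We first fix notation. Let $n\ge2$ and $N=n+1$. Let $f=(f_1,\dots,f_n):U\to\R^n$ be a $C^\infty$ map on an open set $U\subset\R^d$. It is \emph{non-degenerate} if at almost every point its partial derivatives of positive order span $\R^n$. For $a=(a_0,\dots,a_n)$ put
$$
a'=(a_1,\dots,a_n),\qquad F_a(x)=a_0+a'\cdot f(x),\qquad H(a)=\max_{0\le i\le n}|a_i|.
$$
Fix a set $\cI\subset\{0,\dots,n\}$ with $k$ elements, and call $a\in\Z^N$ \emph{$\cI$-prime} if $|a_i|$ is prime for every $i\in\cI$. Given $\psi:\N\to(0,\infty)$, we study the set
$$
\cL_f(\psi,\cI)=\big\{x\in U:\ |F_a(x)|<\psi(H(a))\ \text{ for infinitely many $\cI$-prime }a\big\}.
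$$

When $\cI$ is empty the Lebesgue theory is complete. For $f(x)=(x,\dots,x^n)$, Sprind\v zuk \cite{Sp} found the critical exponent, as predicted by Mahler. Bernik \cite{Bern89} proved the convergence criterion conjectured by Baker \cite{Ba}, and Beresnevich \cite{Be99} proved its converse. For general non-degenerate manifolds the exponent is due to Kleinbock and Margulis \cite{KM}, the convergence case was obtained in \cite{Be02,BKM}, and the divergence case in \cite{BBKM}.

With prime restrictions, zero--one laws are known in Euclidean space. Harman \cite{Har} proved Khintchine's theorem with prime numerator and denominator, and Jones \cite{Jo} extended it to higher dimensions. On manifolds the literature concerns exponents and special curves. Harman and Jones \cite{HJ} approximated almost every point $(x,x^\tau)$ by fractions made of three primes, with exponent $\frac3{16}-\ve$. Jiang \cite{Ji} has recently reached the optimal exponent $\frac12-\ve$ on these curves with two primes, and with three primes under the Density Hypothesis. Baier and Ghosh \cite{BaG} treated lines, and in their list of open questions they asked for Khintchine type theorems with restrictions on manifolds. These papers concern simultaneous approximation. We solve the problem for dual approximation, in every dimension and with no condition beyond smoothness and non-degeneracy.

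\begin{theorem}\label{t:1}
Let $f:U\to\R^n$ be a non-degenerate $C^\infty$ map, let $\psi$ be non-increasing and let $k=\#\cI\ge1$. Then
\begin{itemize}
\item[{\rm(A)}] $\cL_f(\psi,\cI)$ has Lebesgue measure zero if $\ \sum_{h\ge2}h^{n-1}\psi(h)(\log h)^{-k}<\infty$;
\item[{\rm(B)}] $\cL_f(\psi,\cI)$ has full measure in $U$ if $\ \sum_{h\ge2}h^{n-1}\psi(h)(\log h)^{-k}=\infty$;
\item[{\rm(C)}] for $d=1$ and $0<s<1$, the Hausdorff measure $\mathcal H^s(\cL_f(\psi,\cI))$ is infinite if $\ \sum_{h\ge2}h^{n-s}\psi(h)^s(\log h)^{-k}=\infty$.
\end{itemize}
\end{theorem}

The case of polynomials gives the following. The upper bound for the dimension is Bernik's theorem for unrestricted coefficients \cite{Bern83}.

\begin{corollary}
For almost every real $x$ the inequality
$$
|p_nx^n+\dots+p_1x+p_0|<H^{-n}(\log H)^{n},\qquad H=\max|p_i|,
$$
has infinitely many solutions with $|p_0|,\dots,|p_n|$ all prime. With any smaller power of $\log H$ it has finitely many for almost every $x$. If the right hand side is replaced by $H^{-w}$ with $w>n$, the set of $x$ with infinitely many solutions has Hausdorff dimension $(n+1)/(w+1)$.
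\end{corollary}

The substance of Theorem~\ref{t:1} is part (B) for curves, which follows from a result on the distribution of roots. We call $(f,I)$ a \emph{standard curve} if $I$ is a compact interval with dyadic rational endpoints, $f$ is $C^\infty$ near $I$, and
\begin{equation}\label{e:std}
f_1(x)=x,\qquad \det\big(f'(x),\dots,f^{(n)}(x)\big)\ne0\qquad(x\in I).
\end{equation}
Choose $c_f>0$ with $24c_f\sum_{i\ge2}|f_i'|\le1$ on $I$, and put
$$
\cB=(\tfrac12,1]\times[-c_f,c_f]^{n-1},\qquad \cB^*=[\tfrac13,2]\times[-2c_f,2c_f]^{n-1}.
$$
If $a'\in2^j\cB^*$ then
\begin{equation}\label{e:der}
2^{j-2}\le F_a'(x)\le3\cdot2^j\qquad(x\in I),
\end{equation}
so $F_a$ has at most one root in $I$. We denote it by $\alpha(a)$. Let $\cA_j$ be the set of $a\in\Z^N$ such that $a'\in2^j\cB$ and this root exists. Define $\cA_j^*$ in the same way using $\cB^*$.

\begin{theorem}\label{t:2}
Let $(f,I)$ be a standard curve and $k\ge1$. There are sets $\cP_j\subset\cA_j$ of $\cI$-prime vectors and a constant $C_0$ with the following property. Let $J$ be a compact interval of positive length in the interior of $I$, and let $j$ be large in terms of $J$. Then
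\begin{equation}\label{e:first}
\#\{a\in\cP_j:\alpha(a)\in J\}\ \ge\ C_0^{-1}|J|\,2^{Nj}j^{-k}.
\end{equation}
Moreover, for $j'\ge j$ and $0\le r\le2j^k2^{-Nj}$, the number of $(a,b)\in\cP_j\times\cP_{j'}$ with $a\ne b$, $\alpha(a)\in J$ and $|\alpha(a)-\alpha(b)|\le r$ is at most
\begin{equation}\label{e:second}
C_0|J|\,2^{Nj}(jj')^{-k}\big(r2^{Nj'}+2^{N(j'-j)/2}\sqrt j\,\big).
\end{equation}
\end{theorem}

The difficulty lies in \eqref{e:second} when $j'$ is close to $j$. For critical $\psi$, the number of integer solutions of height about $H$ at a typical point is at most a power of $\log H$. A set of this size can only be sifted by very small primes. To sift by primes up to a power of $H$ one must average along the curve, and so one must control reduced bases of the associated lattices modulo large integers. An effective equidistribution theorem would be a natural tool. Yang \cite{Ya} has proved one for planar curves, but we know of no published analogue for curves in higher dimensions. We instead divide the curve into packets on which the reduced basis is exactly a product of independent random matrices. On each packet we apply the affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS}.

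In the dual setting the lower bound \eqref{e:first} starts from the prime number theorem. The corresponding count of prime points near a manifold is a separate difficulty, and we do not settle the simultaneous form of the question.

\medskip
\noindent\textbf{Problem.} Extend the theorem of Jones \cite{Jo} to all non-degenerate manifolds.

\section{Reduction to curves}

We use the fibering method of Sprind\v zuk, with a monomial substitution as in \cite{Be15}. For another version for smooth maps see \cite[Appendix~A]{CSTY}.

\begin{lemma}\label{l:fib}
It suffices to prove Theorem~\ref{t:1} for standard curves.
\end{lemma}

\begin{proof}
Suppose that the derivatives of $f$ of orders $1,\dots,l$ at $x_0$ span $\R^n$. Put $B=l+1$ and $c(s)=(s^{w_1},\dots,s^{w_d})$, where $w_i=B^d+B^{i-1}$. This substitution turns the monomials of degree at most $l$ into distinct powers of $s$, and all other monomials into higher powers. Hence the components of $f(x_0+c(s))-f(x_0)$ have linearly independent Taylor series at $s=0$.

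Let $D(y,s)$ be the determinant of the first $n$ derivatives in $s$ of $f(y+c(s))$. It follows that $D(x_0,\cdot)$ has a non-zero Taylor series, so some derivative $\partial_s^qD$ does not vanish near $(x_0,0)$. For each $y$ near $x_0$, the function $D(y,\cdot)$ therefore has finitely many zeros in a fixed neighbourhood of $0$. By Fubini's theorem there are arbitrarily small $s$ with $D(y,s)\ne0$ for almost all these $y$.

Thus almost every point near $x_0$ has the form $y+c(s)$ with $D(y,s)\neq0$. A neighbourhood of such a point is smoothly foliated by translates of $c$ on which the determinant does not vanish. By Fubini's theorem again it is enough to treat each leaf. Locally on a leaf, some $f_i$ can be taken as the parameter. After permuting the indices $1,\dots,n$ we obtain \eqref{e:std}.
\end{proof}

From now on $(f,I)$ is a standard curve. Implied constants may depend on it, and on a linear representation when one has been fixed. We write $|\cdot|$ for Lebesgue measure and for Euclidean norms, and $\|\cdot\|$ for operator norms. The letter $p$ denotes a prime. Two known results will be used repeatedly. The first follows from \cite[Theorem~1.4]{BKM} and the compactness of $I$.

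\begin{thmBKM}
Put $\eta=1/(2n-1)$. Let $0<\delta\le1$, $K>0$, $T\ge1$ and $\delta KT^{n-1}\le1$. The set of $x\in I$ for which some $a\in\Z^N$ with $a'\ne0$ satisfies
$$
|F_a(x)|<\delta,\qquad|F_a'(x)|<K,\qquad\max_{i\ge1}|a_i|<T
$$
has measure $\ll\max\{\delta,(\delta KT^{n-1})^{1/N}\}^{\eta}$.
\end{thmBKM}

The second is Selberg's sieve \cite[Theorem~4.1]{HR}. Take a finite sequence of integers and a set of primes $p\le z$. Suppose that for every square-free $m$ composed of these primes, $\varpi(m)M+r_m$ terms are divisible by $m$. Here $\varpi$ is multiplicative and $0\le\varpi(p)\le\min\{A/p,1-1/A\}$. Then the number of terms divisible by none of these primes is
\begin{equation}\label{e:selberg}
\ll_A\ M\prod_p(1-\varpi(p))+\sum_{m\le z^2}3^{\omega(m)}|r_m|,
\end{equation}
where $\omega(m)$ is the number of prime factors of $m$.

\section{A sieve for reduced bases}

\subsection{Statement of results}

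Let $G=\SL_N(\R)$, $\Gamma=\SL_N(\Z)$ and $G_m=\SL_N(\Z/m\Z)$. For $y\in\R^n$ and integers $t\ge0$ define elements of $G$ by
$$
u(y)a=(a_0+y\cdot a',\,a'),\qquad g_ta=(2^{nt}a_0,\,2^{-t}a'),\qquad\Phi_t(x)=g_tu(f(x)).
$$
Thus $\Phi_t(x)a=(2^{nt}F_a(x),2^{-t}a')$ and
\begin{equation}\label{e:shift}
\Phi_t(y)=u\big(2^{Nt}(f(y)-f(x))\big)\Phi_t(x)\qquad(x,y\in I).
\end{equation}
A \emph{$t$-interval} is an interval $J_t(x)=[x,x+2^{-Nt})\subset I$ with $x\in2^{-Nt}\Z$. For large $t$ these intervals tile $I$ apart from its right endpoint. Let $\cX_t$ be the set of their left endpoints.

Let $\lambda_t(x)$ be the length of a shortest non-zero vector of $\Phi_t(x)\Z^N$. By Minkowski's second theorem this lattice has a basis of vectors of length $\ll\lambda_t(x)^{-n}$. By \eqref{e:shift}, $\lambda_t$ varies by a bounded factor on each $t$-interval. Theorem BKM with $\delta\asymp\ve2^{-nt}$ and $K\asymp T\asymp\ve2^t$ therefore gives
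\begin{equation}\label{e:cusp}
\#\{x\in\cX_t:\lambda_t(x)<\ve\}\ll\ve^\eta\,2^{Nt}.
\end{equation}
Let $W_t$ be the product of the primes $p\le\sqrt t$, so that $\log W_t\ll\sqrt t$.

\begin{theorem}\label{t:3}
There is $\kappa\in(0,\frac12)$ with the following property. For every large $t$, all but a proportion $2^{-\kappa t}$ of $\cX_t$ can be partitioned into sets $X$, called packets, and their points can be assigned matrices $\gamma_x\in\Gamma$, so that for every packet $X$:
\begin{itemize}
\item[{\rm(i)}] if $x,y\in X$ then $|x-y|\le2^{-\kappa t}$ and $\|\Phi_t(y)\gamma_y(\Phi_t(x)\gamma_x)^{-1}-1\|\le2^{-\kappa t}$;
\item[{\rm(ii)}] if $x,y\in X$ then $\gamma_x\equiv\gamma_y\pmod{W_t}$;
\item[{\rm(iii)}] let $s\in\{1,2\}$, and let $v_1,\dots,v_s\in\Z^N$ be linearly independent vectors whose $s\times s$ minors have greatest common divisor $\Delta\le2^{3t}$. Then the number of $x\in X$ for which $\prod_{l\le s}\prod_{i\in\cI}(\gamma_xv_l)_i$ has no prime factor $p\le2^{\kappa t}$ is
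$$
\ll\Big(\frac{\log t}{t}\Big)^{sk}\#X .
$$
\end{itemize}
\end{theorem}

The factors $\log t$ in (iii) come from primes that the sieve has to omit. Property (ii) will allow us to recover them in \S\ref{s:t2}.

\subsection{Short vectors in linear representations}

Representations are finite-dimensional and algebraic, and carry fixed Euclidean norms. The first lemma is a form of Shah's linear dynamical lemma \cite{Sh}. We include a proof that works for smooth curves.

\begin{lemma}\label{l:expand}
Let $V$ be a representation of $G$ without non-zero invariant vectors. There is $l\ge1$ such that for all $t\ge0$, all $w\in V$ and all intervals $J\subset I$,
$$
\sup_{x\in J}|\Phi_t(x)w|\gg2^t|J|^l|w|.
$$
\end{lemma}

\begin{proof}
The group $g_t$ acts with eigenvalues $2^{et}$, $e\in\Z$. Let $V^-$ be the sum of the eigenspaces with $e\le0$, and let $P$ be the projection along $V^-$ onto the sum of the others. We claim that for $w\ne0$ the function $Pu(f(x))w$ does not vanish to infinite order at any $x_0\in I$. Granting this, compactness gives $l$ such that at every point one of its derivatives of order at most $l$ is $\gg|w|$. By Taylor's formula its supremum on $J$ is $\gg|J|^l|w|$, and the lemma follows.

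Suppose that the claim fails at $x_0$. The polynomials in $\C[y_1,\dots,y_n]$ that vanish on the Taylor series of $f$ at $x_0$ form a prime ideal. It contains the coordinates of $Pu(y)w$, and by \eqref{e:std} it contains no non-zero polynomial of degree at most one. Its zero set is thus irreducible and lies in no affine hyperplane. So we can choose $N+1$ points $y^{(0)},\dots,y^{(N)}$ with $u(y^{(i)})w\in V^-\otimes\C$ such that any $N$ of the linear forms $L_i(a)=a_0+y^{(i)}\cdot a'$ are independent.

The stabiliser of the hyperplane $a_0=0$ preserves $V^-\otimes\C$, since its Lie algebra has no positive weights. Hence $gw\in V^-\otimes\C$ for every $g\in\SL_N(\C)$ that maps $\ker L_i$ onto this hyperplane. Use $L_0,\dots,L_n$ as coordinates. Let $\chi_i(\zeta)$ multiply the $i$th coordinate by $\zeta^n$ and the others by $\zeta^{-1}$. We have shown that each weight of the diagonal torus occurring in $w$ is non-positive on every $\chi_i$. Since $\chi_0\cdots\chi_n=1$, each such weight is zero.

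The Lie algebra of the stabiliser of $w$ therefore contains the diagonal matrices of trace zero, and is spanned by them and by elementary matrices. Repeat the argument with $L_i$ replaced by $L_N$. We find that this Lie algebra also contains, up to adding a scalar, a matrix whose only non-zero row is the $i$th, with no zero entry in that row. So it contains all off-diagonal elementary matrices. Then $w$ is invariant, a contradiction.
\end{proof}

We need the polynomial case of \cite[Theorem~5.2]{KM}; see also \cite[Proposition~3.2]{KM}.

\begin{thmKM}
Let $h:\R\to\operatorname{GL}_e(\R)$ have polynomial entries of degree at most $q$, let $J$ be a bounded interval, and let $0<\rho\le1/e$. Suppose that for every non-zero subgroup $\Lambda\subset\Z^e$ the covolume of $h(x)\Lambda$ in its span has supremum at least $\rho$ on $J$. Then the set of $x\in J$ for which $h(x)\Z^e$ has a non-zero vector shorter than $\ve$ has measure at most $C(\ve/\rho)^{c}|J|$. Here $C,c>0$ depend only on $e$ and $q$.
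\end{thmKM}

The next lemma says that an integer vector is rarely both of moderate length and almost fixed by the motion along the curve. It plays the role of the effective avoidance principle of \cite{LMMS}. Let $\fn(x)$ be the derivative of $s\mapsto u(sf'(x))$ at $s=0$, acting on $V$.

\begin{lemma}\label{l:avoid}
Let $V$ be as in Lemma~\ref{l:expand}, defined over $\Q$ and of dimension $e$, and let $V_\Z\subset V_\Q$ be a lattice. For $1\le Y\le2^{t/2}$ let $\cE_t(Y)$ be the set of $x\in I$ for which some non-zero $w\in V_\Z$ satisfies
$$
|\Phi_t(x)w|+Y|\fn(x)\Phi_t(x)w|\le Y^{1/(2e)}.
$$
Then $|\cE_t(Y)|\ll Y^{-c}$ for some $c>0$ independent of $t$ and $Y$.
\end{lemma}

\begin{proof}
We may assume that $t$ is large. Define $Z(x)\in G$ by $Z(x)a=(a_0,f'(x)\cdot a',a_2,\dots,a_n)$. Then $\fn_0=Z(x)\fn(x)Z(x)^{-1}$ does not depend on $x$. Let $L$ act as $1$ on $\ker\fn_0$ and as $Y$ on its orthogonal complement, and put
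$$
h(x)=Y^{-1/e}LZ(x)\Phi_t(x).
$$
If $x\in\cE_t(Y)$, then $h(x)V_\Z$ has a non-zero vector of length $\ll Y^{-1/(2e)}$.

Let $l$ be given by Lemma~\ref{l:expand} for the quotient of the exterior algebra $\bigwedge V$ by its invariant vectors. Divide $I$ into intervals $J$ of length $\asymp2^{-t/(2l)}$. We claim that for each non-zero subgroup $\Lambda\subset V_\Z$ the covolume of $h(x)\Lambda$ has supremum $\gg1$ on each $J$. Let $V'$ be the span of $\Lambda$. Note that $L$ does not decrease volumes, and that the scalar $Y^{-1/e}$ decreases them by a factor of at most $Y$.

If $V'$ is $G$-invariant, then $G$ preserves volume on it. Also $\fn_0$ is non-zero on $V'$, since otherwise $G$ would act trivially there. The non-zero invariant subspaces form a compact set, so $L$ multiplies volume on $V'$ by $\gg Y$, uniformly. This proves the claim in this case. If $V'$ is not invariant, the exterior product of a basis of $\Lambda$ has non-zero image in the above quotient. The image lies in a fixed lattice and so has length $\gg1$. By Lemma~\ref{l:expand} the covolume of $\Phi_t(x)\Lambda$ has supremum $\gg2^{t/2}\ge Y$ on $J$. The claim follows.

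On each $J$ replace $f$ by a Taylor polynomial $\tilde f$ of bounded degree such that $|f-\tilde f|+|f'-\tilde f'|\ll2^{-(N+1)t}$ on $J$. The resulting map $\tilde h$ has polynomial entries of bounded degree, and $\tilde h(x)=(1+O(Y2^{-t}))h(x)$ on $J$. Apply Theorem KM to $\tilde h$ and sum over $J$.
\end{proof}

\subsection{Generation modulo primes}

The following criterion belongs to the theory of strong approximation; compare \cite{No}.

\begin{lemma}\label{l:crit}
There are representations $\rho_1,\rho_2$ of $\SL_N$ over $\Z$, irreducible over $\C$, with the following property. If $p$ is large, $\sH\le G_p$, and each $\rho_i(\sH)$ spans the full matrix algebra over $\F_p$, then $\sH=G_p$.
\end{lemma}

\begin{proof}
By Jordan's theorem, a subgroup of $G_p$ of order prime to $p$ has an abelian subgroup of index at most some $C(N)$. Its image in a representation of dimension $e$ then spans a space of dimension at most $C(N)e$. Let $\rho_1$ be a symmetric power of dimension greater than $C(N)$, and let $\rho_2$ be the adjoint representation.

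The hypothesis on $\rho_1$ shows that $\sH$ has elements of order $p$. They are unipotent, and their logarithms span a non-zero subspace invariant under $\rho_2(\sH)$. So among these logarithms there is a basis $\xi_1,\dots,\xi_r$ of $\mathfrak{sl}_N(\F_p)$. The map
$$
(s_1,\dots,s_r)\mapsto\exp(s_1\xi_1)\cdots\exp(s_r\xi_r)
$$
takes $\F_p^r$ into $\sH$. It is polynomial of bounded degree, and as a map to $\SL_N$ it has invertible differential at $0$. Its differential is therefore invertible at $\gg p^r$ points. By B\'ezout's theorem each fibre contains $O(1)$ such points. Hence $\sH$ has bounded index. For large $p$, elements of order $p$ then act trivially on $G_p/\sH$. They generate $G_p$, so $\sH=G_p$.
\end{proof}

We now show that every large set of reduced bases generates $G_p$ for most $p$. Obtaining a rational subspace of small height from a chain that stabilises is a device familiar from effective closing lemmas, such as that of \cite{EMV}.

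\begin{lemma}\label{l:gen}
There are $\ve\in(0,1)$ and $C\ge1$ with the following property. Let $\tau$ be a large integer with $\tau\le t/(2N)$. Then all but a proportion $2^{-\ve\tau}$ of the $(t-\tau)$-intervals $J$ satisfy the following. Suppose that $S\subset\cX_t\cap J$ and $\gamma_x\in\Gamma$ satisfy
$$
\#S\ge2^{(N-\ve)\tau},\qquad\|\Phi_t(x)\gamma_x\|\le2^{\ve\tau}\quad(x\in S).
$$
Then the primes $p$ for which the matrices $\gamma_x^{-1}\gamma_y$ $(x,y\in S)$ do not generate $G_p$ have product at most $2^{C\tau}$.
\end{lemma}

\begin{proof}
Let $\rho$ be one of $\rho_1,\rho_2$. Let $\mathfrak M$ be the corresponding full matrix algebra over $\Q$, and put $r=\dim\mathfrak M$. We show that, outside a proportion $2^{-2\ve\tau}$ of the intervals, the matrices $\rho(\gamma_x^{-1}\gamma_y)$ generate $\mathfrak M$.

Let $\SL_N$ act on $\mathfrak M$ by left multiplication. Let $V$ be the quotient of $\bigwedge(\mathfrak M\otimes\R)$ by its invariant vectors, with the lattice $V_\Z$ induced by the integer matrices, and put $e=\dim V$. For a large integer $B$ set
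$$
\sigma_i=\lfloor\tau B^{i-r}\rfloor\quad(1\le i\le r),\qquad\cE=\bigcup_i\cE_t(2^{N\sigma_i}).
$$
By Lemma~\ref{l:avoid}, $|\cE|\ll2^{-c\sigma_1}$. Take $\ve$ small in terms of $B$. Then $\ve\tau+1\le\sigma_1$, and all but a proportion $2^{-2\ve\tau}$ of the intervals $J$ satisfy $|\cE\cap J|\le2^{-\ve\tau-1}|J|$. Fix such a $J$.

Let $S'$ be the set of $x\in S$ with $J_t(x)\not\subset\cE$. It has density at least $2^{-\sigma_1}$ in $\cX_t\cap J$. By the pigeonhole principle there are $(t-\sigma_i)$-intervals $J^{(1)}\subset\dots\subset J^{(r)}=J$ in each of which $S'$ has at least this density. Let $\fA_i\subset\mathfrak M$ be the algebra generated by the $\rho(\gamma_x^{-1}\gamma_y)$ with $x,y\in S'\cap J^{(i)}$. It contains $1$ and is spanned by words of length at most $r$ in these generators. By \eqref{e:shift},
\begin{equation}\label{e:norm}
\|\gamma_x^{-1}\gamma_y\|\le\|(\Phi_t(x)\gamma_x)^{-1}\|\,\|\Phi_t(x)\Phi_t(y)^{-1}\|\,\|\Phi_t(y)\gamma_y\|\ll2^{2N\sigma_i}.
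\end{equation}
In what follows $C_1,C_2,C_3$ do not depend on $B$ or $\ve$. Let $w_i$ be the exterior product of a basis of the lattice of integer matrices in $\fA_i$. By \eqref{e:norm}, $|w_i|\le2^{C_1\sigma_i}$.

Suppose that $\fA_r\ne\mathfrak M$. Comparing dimensions, we have $\fA_i=\fA_{i+1}$ for some $i$. The vector $w_i$ is not invariant, since otherwise Burnside's theorem would make $\fA_i$ a left ideal containing $1$. For $x,y\in S'\cap J^{(i+1)}$, left multiplication by $\rho(\gamma_x^{-1}\gamma_y)$ permutes the integer matrices of $\fA_i$. So $\gamma_xw_i$ is independent of $x\in S'\cap J^{(i+1)}$ up to sign. Its image $w\in V_\Z$ is non-zero, and
$$
|\Phi_t(x)w|\le2^{C_2\sigma_i}\qquad(x\in S'\cap J^{(i+1)}).
$$

Put $Y=2^{N\sigma_{i+1}}$ and take any $x_0\in J^{(i+1)}$. The function $R(s)=u(sf'(x_0))\Phi_t(x_0)w$ is a polynomial of bounded degree. Since $Y^2\le2^{Nt}$, \eqref{e:shift} gives $|R(s)|\asymp|\Phi_t(x)w|$ for $x=x_0+s2^{-Nt}\in J^{(i+1)}$. Hence $|R|\ll2^{C_2\sigma_i}$ on a $1$-separated subset of $[-Y,Y]$ with at least $2^{-\sigma_1}Y$ elements. Lagrange interpolation at points $\gg2^{-\sigma_1}Y$ apart gives
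$$
|R(0)|+Y|R'(0)|\le2^{C_3\sigma_i}\le Y^{1/(2e)},
$$
provided that $B\ge2eC_3$. Thus $J^{(i+1)}\subset\cE$, contrary to the definition of $S'$.

So $\fA_r=\mathfrak M$. Some $r$ words of length at most $r$ are then linearly independent. By \eqref{e:norm} their determinant is a non-zero integer of size $2^{O(\tau)}$. Doing this for both $\rho_1$ and $\rho_2$, we see that Lemma~\ref{l:crit} applies to every large prime dividing neither determinant.
\end{proof}

\subsection{Spread measures}

Let $0<\beta\le1$ and let $m$ be square-free. A probability measure $\mu$ on $\Gamma$ is \emph{$\beta$-spread modulo $m$} if
$$
\mu\{\gamma:\ \gamma\bmod p\in\mathsf C_p\ \text{ for all }p\mid m_1\}\le m_1^{-\beta}
$$
for every divisor $m_1$ of $m$ and all cosets $\mathsf C_p$ of proper subgroups of $G_p$.

We use the flattening theorem of Varj\'u \cite[Theorem~3]{Va}. For general $N$ it rests on the product theorem of \cite{BGT,PS}. The statement below is also a case of \cite[Proposition~8]{SGV}.

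\begin{thmV}
For every $\ve>0$ there is $\delta>0$ with the following property. Let $m$ be square-free with all prime factors large, and let $\mu$ be a probability measure on $G_m$. Suppose that $\|\mu\|_2>(\#G_m)^{-1/2+\ve}$, and that $\mu(g\sH)<[G_m:\sH]^{-\ve}$ for all $g$ and all proper subgroups $\sH$. Then $\|\mu*\mu\|_2\ll_{N,\ve}\|\mu\|_2^{1+\delta}$.
\end{thmV}

The passage to a spectral gap follows Bourgain and Gamburd \cite{BoG}, with the multiplicity argument of Sarnak and Xue \cite{SX}.

\begin{lemma}\label{l:gap}
For each $\beta$ there is $\delta>0$ with the following property. Let $m>1$ be square-free with all prime factors large, and let $\mu$ be $\beta$-spread modulo $m$. Let $\pi=\bigotimes_{p\mid m}\pi_p$ be an irreducible unitary representation of $G_m$ with every $\pi_p$ non-trivial. Then $\|\pi(\mu)\|\le m^{-\delta}$.
\end{lemma}

\begin{proof}
Let $\sH$ be a proper subgroup of $G_m$. We first show that if $\sH$ projects onto the factor $G_p$, then it contains $G_p$. A Sylow $p$-subgroup of $\sH$ projects onto a Sylow $p$-subgroup of $G_p$, which is non-abelian because $N\ge3$. Its projections to the other factors are abelian, because $p>N$ and the absolutely irreducible representations of a $p$-group in another characteristic have degrees that are powers of $p$. Its commutator subgroup is thus a non-trivial $p$-subgroup of $\sH\cap G_p$. Since $\sH\cap G_p$ is normal in $G_p$, it equals $G_p$.

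Let $m_1$ be the product of the primes at which the projection of $\sH$ is proper. Then $m_1>1$ and $[G_m:\sH]<m_1^{N^2}$. So $\mu(g\sH)<[G_m:\sH]^{-\ve}$ with $\ve=\beta/(8N^2)$. Let $\check\mu$ be the image of $\mu$ under inversion. The same bound holds for all convolution powers of $\sigma=\check\mu*\mu$ on $G_m$. In particular $\|\sigma\|_2^2\le(\#G_m)^{-\ve}$. Applying Theorem V a bounded number of times, we find $r\ll_\beta1$ with $\|\sigma^{*r}\|_2\le(\#G_m)^{-1/2+\ve}$. By Plancherel's formula,
$$
\dim\pi\cdot\|\pi(\mu)\|^{4r}\le\#G_m\,\|\sigma^{*r}\|_2^2\le m^{1/4}.
$$
Finally $\dim\pi\ge\prod_{p\mid m}\frac{p-1}2\ge m^{1/2}$, by Frobenius' bound for $\SL_2(\F_p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:3}}

We follow the lattice through a bounded number of steps of rapidly decreasing length, and round its reduced basis after each step. The rounding is fine enough to control all later steps, and coarse enough to leave many choices in the current one. Products of independent factors of geometrically varying sizes also appear in the work of Bourgain and Kontorovich \cite{BK} on Zaremba's conjecture.

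Take $\ve,C$ from Lemma~\ref{l:gen}, put $\beta=\ve/(2C+2)$, and take $\delta$ from Lemma~\ref{l:gap}. Fix an integer $\nu$ with $\nu\delta\ge N^2+22N+2$. Let $B$ be an integer, large in terms of $N$ and $\ve$, and put
$$
\tau_i=\lfloor tB^{-i}\rfloor\quad(1\le i\le\nu+1),\qquad t_\nu=t,\qquad t_{i-1}=t_i-\tau_i\quad(1\le i\le\nu).
$$
Then $t_0\ge3t/4$ and $\tau_i\le t_i/(2N)$ for $i\le\nu$. Every $x\in\cX_t$ is uniquely of the form $x=x_\nu$, where
$$
x_0\in\cX_{t_0},\qquad x_i=x_{i-1}+d_i2^{-Nt_i},\qquad d_i\in\{0,1,\dots,2^{N\tau_i}-1\}.
$$
We call the $d_i$ \emph{digits}. The construction is carried out separately for each $x_0$.

\medskip
\noindent\textbf{Step 1: rounding.} Put $A_i(d)=g_{\tau_i}u(d2^{-N\tau_i}f'(x_0))$ and $h_0=\Phi_{t_0}(x_0)$. Then
$$
A_i(d_i)\cdots A_1(d_1)h_0=g_{t_i}u\big(f(x_0)+(x_i-x_0)f'(x_0)\big).
$$
Since $2^{Nt_i}|x_i-x_0|^2\le2^{-Nt/2}$, Taylor's formula gives
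\begin{equation}\label{e:lin}
\Phi_{t_i}(x_i)=\big(1+O(2^{-Nt/2})\big)A_i(d_i)\cdots A_1(d_1)h_0.
\end{equation}
Let $\Omega_i=\{g\in G:\|g\|\le2^{\tau_{i+1}}\}$, and let $\cN_i$ be a maximal $2^{-4N\tau_{i+1}}$-separated subset of $\Omega_i$. Then $\#\cN_i\le2^{5N^3\tau_{i+1}}$. As $\|h^{-1}\|\le\|h\|^n$ on $G$, every $g\in\Omega_i$ satisfies $\|gh^{-1}-1\|\le2^{-3N\tau_{i+1}}$ for some $h\in\cN_i$.

Put $\cN_0=\{h_0\}$ and let $h\in\cN_{i-1}$. Call a digit $d$ \emph{admissible at $h$} if $A_i(d)h\Gamma$ meets $\Omega_i$. For each such pair fix $\gamma_i(h,d)\in\Gamma$ and $h_i(h,d)\in\cN_i$ with
\begin{equation}\label{e:round}
\|A_i(d)\,h\,\gamma_i(h,d)\,h_i(h,d)^{-1}-1\|\le2^{-3N\tau_{i+1}}.
\end{equation}
As long as its digits are admissible, $x$ determines $\gamma_i=\gamma_i(h_{i-1},d_i)$ and $h_i=h_i(h_{i-1},d_i)$ recursively.

The error \eqref{e:round} made at step $l$ is conjugated by $A_i(d_i)\cdots A_{l+1}(d_{l+1})$ by the end of step $i$. This matrix has the form $g_\sigma u(sf'(x_0))$ with $0\le s<1$ and $\sigma\le2\tau_{l+1}$. So the conjugation multiplies the error by $O(2^{2N\tau_{l+1}})$. Together with \eqref{e:lin} this gives
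\begin{equation}\label{e:track}
\Phi_{t_i}(x_i)\gamma_1\cdots\gamma_i=\big(1+O(2^{-N\tau_{\nu+1}})\big)h_i .
\end{equation}
In the same way $\Phi_{t_i}(x_i)\gamma_1\cdots\gamma_{i-1}=(1+o(1))A_i(d_i)h_{i-1}$, whether or not $d_i$ is admissible. Hence, if $d_i$ is the first inadmissible digit, then $\lambda_{t_i}(x_i)<2^{-\tau_{i+1}/N}$. By \eqref{e:cusp} this happens for a proportion $\ll2^{-\eta\tau_{i+1}/N}$ of $\cX_t$.

\medskip
\noindent\textbf{Step 2: blocks of digits.} Call $h\in\cN_{i-1}$ \emph{good} if some string $d_1,\dots,d_{i-1}$ has $h_{i-1}=h$ and gives an interval $J_{t_{i-1}}(x_{i-1})$ that is not exceptional in Lemma~\ref{l:gen} for $(t_i,\tau_i)$. Fix a good $h$ and such a string. By \eqref{e:track} and the inequality $2^{\tau_{i+1}+1}\le2^{\ve\tau_i}$, the lemma applies to the matrices $\gamma_1\cdots\gamma_{i-1}\gamma_i(h,d)$. It gives the following.
\begin{itemize}
\item[$(*)$] Let $S$ consist of at least $2^{(N-\ve)\tau_i}$ digits admissible at $h$. Then the primes $p$ for which $\gamma_i(h,S)$ lies in a coset of a proper subgroup of $G_p$ have product at most $2^{C\tau_i}$.
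\end{itemize}
Sort the admissible digits into classes according to $h_i(h,d)$ and $\gamma_i(h,d)\bmod W_t$. For $B$ and $t$ large there are at most $2^{5N^3\tau_{i+1}}W_t^{N^2}\le2^{\ve\tau_i/4}$ classes.

We extract spread subsets from each class by a maximal choice, as is done for set systems in \cite{ALWZ}. Let $S'$ be what remains of a class, and suppose that $\#S'\ge2^{(N-\ve/2)\tau_i}$. Take the largest square-free $D\le2^{(C+1)\tau_i}$ for which there are cosets $\mathsf C_p$ of proper subgroups such that
$$
S=\{d\in S':\ \gamma_i(h,d)\bmod p\in\mathsf C_p\ \text{ for all }p\mid D\}
$$
has at least $D^{-\beta}\#S'$ elements. The value $D=1$ always qualifies. By the choice of $\beta$ we have $\#S\ge2^{(N-\ve)\tau_i}$, so $(*)$ gives $D\le2^{C\tau_i}$.

Now let $m\le2^{\tau_i}$ be square-free and prime to $D$. For every divisor $m_1>1$ of $m$ we have $D<Dm_1\le2^{(C+1)\tau_i}$. The maximality of $D$ therefore shows that the law of $\gamma_i(h,d)$, for $d$ uniform in $S$, is $\beta$-spread modulo $m$. Call $S$ a \emph{block at $h$}, write $D(S)=D$, remove $S$ from $S'$ and repeat. At the end at most $2^{(N-\ve/4)\tau_i}$ admissible digits lie in no block at $h$.

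\medskip
\noindent\textbf{Step 3: packets.} The value $h_i(h,d)$ is constant on each block at $h$. Choose a block $S_1$ at $h_0$, a block $S_2$ at the resulting $h_1$, and so on up to $S_\nu$. The corresponding packet is
$$
X=\Big\{x_0+\sum_{i=1}^\nu d_i2^{-Nt_i}:\ d_i\in S_i\Big\},\qquad\text{with}\quad\gamma_x=\gamma_1(h_0,d_1)\cdots\gamma_\nu(h_{\nu-1},d_\nu).
$$
Distinct packets are disjoint. Suppose that $x$ lies in no packet, and consider the first step at which it fails. Either $J_{t_{i-1}}(x_{i-1})$ is exceptional, or $d_i$ is inadmissible, or $d_i$ is admissible but lies in no block. The proportion of such $x$ is
$$
\ll\sum_{i=1}^\nu\big(2^{-\ve\tau_i}+2^{-\eta\tau_{i+1}/N}+2^{-\ve\tau_i/4}\big).
$$
For small $\kappa$ this is at most $2^{-\kappa t}$, and (i) follows from \eqref{e:track}. Property (ii) holds by construction. We also take $\kappa$ so small that $z=2^{\kappa t}$ satisfies $z^2\le2^{\tau_\nu}$.

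\medskip
\noindent\textbf{Step 4: the sieve.} Let $x$ be uniform in $X$. The $\nu$ factors of $\gamma_x$ are then independent. Put $D=W_t\,\Delta\,D(S_1)\cdots D(S_\nu)$, so that $\log D\ll t$. We sift by the primes $p\le z$ that do not divide $D$. All of them exceed $\sqrt t$.

For such $p$, let $\phi_p$ be the indicator function of the set of $\gamma\in G_p$ with $\prod_l\prod_{i\in\cI}(\gamma v_l)_i=0$, and let $\varpi(p)$ be its mean. The $v_l$ are independent modulo $p$. Since $s\le2<N$, the group $G_p$ is transitive on independent $s$-tuples, and these form a proportion $1-O(p^{-2})$ of all $s$-tuples. So
$$
\varpi(p)=sk/p+O(p^{-2})\le3N/p.
$$

Let $1<m\le z^2$ be a square-free product of sifting primes, and put $\phi=\prod_{p\mid m}(\phi_p-\varpi(p))$. In the right regular representation of $G_m$, this function has components only in the representations considered in Lemma~\ref{l:gap}. Its $\ell^2$ norm is at most $(\#G_m)^{1/2}$. The expectation of $\phi(\gamma_x)$ is obtained by applying to $\phi$ the averaging operators of the $\nu$ factors and evaluating at $1$. By Lemma~\ref{l:gap},
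\begin{equation}\label{e:equi}
|\mathbb E\,\phi(\gamma_x)|\le(\#G_m)^{1/2}m^{-\nu\delta}\le m^{-22N-2}.
\end{equation}
Write $\mathbb E\prod_{p\mid m}\phi_p(\gamma_x)=\varpi(m)+r_m$. Expanding the product and using \eqref{e:equi}, we get
$$
|r_m|\le\sum_{1<m_1\mid m}\varpi(m/m_1)\,m_1^{-22N-2}.
$$
Every such $m_1$ exceeds $\sqrt t$ and satisfies $3^{\omega(m_1)}\le m_1$. Hence
$$
\sum_{m\le z^2}3^{\omega(m)}|r_m|\le\prod_{p\le z}\Big(1+\frac{9N}p\Big)\sum_{m_1>\sqrt t}m_1^{-22N-1}\ll t^{9N}t^{-11N}\le t^{-sk}.
$$
Also $\prod_{p\mid D}(1-1/p)^{-1}\ll\log\log D\ll\log t$. So the product of $1-\varpi(p)$ over the sifting primes is $\ll(\log t/t)^{sk}$. Now (iii) follows from \eqref{e:selberg}. \qed

\section{Proof of Theorem~\ref{t:2}}\label{s:t2}

\subsection{Counting roots in short intervals}

Let $j$ be large and $1\le\ell\le j/2$. Call a $(j-\ell)$-interval, or its left endpoint $x$, \emph{regular} (for $j$) if $\lambda_{j-\ell}(x)\ge2^{-\ell/(2n)}$. Put $\eta'=\eta/(2n)$. By \eqref{e:cusp}, a proportion $\ll2^{-\eta'\ell}$ of these intervals are irregular.

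\begin{lemma}\label{l:count}
Let $t=j-\ell$.
\begin{itemize}
\item[{\rm(a)}] Let $x\in\cX_t$ be regular and $2\le z\le2^{\ell/12}$. The number of $a\in\cA_j^*$ with $|\alpha(a)-x|\le4\cdot2^{-Nt}$ such that $\prod_{i\in\cI}a_i$ has no prime factor $p\le z$ is $\ll2^{N\ell}(\log z)^{-k}$.
\item[{\rm(b)}] If $E$ is a union of $t$-intervals, then $\#\{a\in\cA_j^*:\alpha(a)\in E\}\ll2^{Nj}(|E|+2^{-\eta'\ell})$.
\end{itemize}
\end{lemma}

\begin{proof}
For an interval $J'\subset I$ let $\cK(J')$ be the set of real vectors $a$ with $a'\in2^j\cB^*$ and $\alpha(a)\in J'$. The second condition prescribes the signs of $F_a$ at the endpoints of $J'$. So $\cK(J')$ is convex, and by \eqref{e:der} its volume is $\asymp2^{Nj}|J'|$.

Suppose that $J'$ lies within $4\cdot2^{-Nt}$ of a regular point $x$. By \eqref{e:der}, $\Phi_t(x)\cK(J')$ lies in a ball of radius $O(2^\ell)$. The lattice $\Phi_t(x)\Z^N$ has a fundamental parallelepiped of diameter $O(2^{\ell/2})$. Hence, for $m\le2^{\ell/2}$, each residue class of $\Z^N$ modulo $m$ has
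\begin{equation}\label{e:class}
m^{-N}\big(\vol\cK(J')+O(m2^{N\ell-\ell/2})\big)
\end{equation}
points in $\cK(J')$. Apply \eqref{e:selberg} with $\varpi(p)=1-(1-1/p)^k$. The remainder is $\ll z^52^{N\ell-\ell/2}\le2^{N\ell}/z$, which proves (a).

By \eqref{e:class} with $m=1$, each regular interval contains $O(2^{N\ell})$ roots, and the regular intervals together contain $\vol\cK(I)+O(2^{Nj-\eta'\ell})$ roots. Here each root is counted once for every $a$ that gives it. On the other hand $\#\cA_j^*=\vol\cK(I)+O(2^{nj})$. So the irregular intervals contain $O(2^{Nj-\eta'\ell})$ roots in all, and (b) follows.
\end{proof}

\subsection{The sets $\cP_j$}

With $\kappa$ from Theorem~\ref{t:3}, put $\theta=\kappa/(4N)$ and
$$
\ell_0(j)=\Big\lfloor\frac{\log_2j}{2N}\Big\rfloor,\qquad\ell_1(j)=\lfloor\theta j\rfloor,\qquad t=t(j)=j-\ell_0(j).
$$
Thus $2^{N\ell_0(j)}\asymp\sqrt j$. We use the packets in $\cX_t$. Let $\cQ_j$ be the set of primitive $\cI$-prime vectors $a\in\cA_j$ such that $\alpha(a)$ is interior to $I$ and $|a_i|>2^{j/2}$ for all $i\in\cI$. For $a\in\cQ_j$ let $x(a)$ be the left endpoint of the $t$-interval containing $\alpha(a)$. For large $j$ we define $\cP_j$ to be the set of $a\in\cQ_j$ such that
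\begin{itemize}
\item[(P1)] the $(j-\ell_1(j))$-interval containing $\alpha(a)$ is regular;
\item[(P2)] $x(a)$ belongs to a packet;
\item[(P3)] the $t$-interval containing $\alpha(a)$ is regular.
\end{itemize}

Fix $J$ as in Theorem~\ref{t:2}. From now on $j$ is large in terms of $J$, while implied constants do not depend on $J$. We consider only packets containing a point within $2^{-Nt}$ of $J$. By Theorem~\ref{t:3}(i) they stay away from the endpoints of $I$, and
\begin{equation}\label{e:mass}
\sum_X\#X\ll|J|\,2^{Nt}\ll|J|\,2^{Nj}/\sqrt j .
\end{equation}
The next lemma shows that the pattern of nearby roots is almost the same at all points of a packet.

\begin{lemma}\label{l:move}
Let $x,y$ lie in the same packet, and let $j\le j'\le(1+3\theta)j$. Let $b\in\cA_{j'}$ satisfy $|\alpha(b)-x|\le j^{k+1}2^{-Nt}$. Then $\tilde b=\gamma_y\gamma_x^{-1}b$ belongs to $\cA_{j'}^*$, is congruent to $b$ modulo $W_t$, and satisfies
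$$
\big|(\alpha(\tilde b)-y)-(\alpha(b)-x)\big|\le2^{-N(1+3\theta)j}.
$$
\end{lemma}

\begin{proof}
The congruence follows from Theorem~\ref{t:3}(ii). Write $\alpha(b)=x+s2^{-Nt}$, $w=\Phi_t(x)b$ and $\tilde w=\Phi_t(y)\tilde b$. By \eqref{e:der}, $|w|\ll j^{k+1}2^{j'-t}$. By Theorem~\ref{t:3}(i), $|\tilde w-w|\le2^{-\kappa t}|w|$. Hence $|\tilde b'-b'|=o(2^{j'})$, and so $\tilde b'\in2^{j'}\cB^*$. Taylor's formula gives
$$
0=2^{nt}F_b(x+s2^{-Nt})=w_0+sf'(x)\cdot w'+O(s^22^{-Nt}|w|).
$$
The same expansion holds for $2^{nt}F_{\tilde b}(y+s2^{-Nt})$, with $\tilde w$ and $y$ in place of $w$ and $x$. Subtracting, and using $|x-y|\le2^{-\kappa t}$, we get
$$
|F_{\tilde b}(y+s2^{-Nt})|\ll j^{3k+3}\,2^{j'}\,2^{-(N+\kappa)t}.
$$
Since $3N\theta<\kappa$, the result follows from \eqref{e:der}.
\end{proof}

For a packet $X$ put
$$
\cV(X)=\{\gamma_{x(a)}^{-1}a:\ a\in\cQ_j,\ x(a)\in X\}.
$$
For every $y\in X$, Lemma~\ref{l:move} applied to the injective map $v\mapsto\gamma_yv$ gives
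\begin{equation}\label{e:inj}
\#\cV(X)\le\#\Big\{a\in\cA_j^*:\ |\alpha(a)-y|\le2\cdot2^{-Nt},\ \gcd\Big(\prod_{i\in\cI}a_i,W_t\Big)=1\Big\}.
\end{equation}

\subsection{Proof of \eqref{e:first}}

The real vectors with $a'\in2^j\cB$ and $\alpha(a)\in J$ form the dilate by $2^j$ of a fixed convex set of volume $\gg|J|$. By the prime number theorem this dilate contains $\gg|J|2^{Nj}j^{-k}$ $\cI$-prime vectors. Of these, $O(2^{(N-1/2)j})$ have a coordinate of size at most $2^{j/2}$. Any other non-primitive one lies in $p\Z^N$ for some $p>2^{j/2}$, which leaves $O(2^{nj})$ possibilities. So \eqref{e:first} holds for $\cQ_j$. It remains to show that (P1)--(P3) remove $o(2^{Nj}j^{-k})$ vectors with roots in $J$.

Write $\ell_i=\ell_i(j)$. Consider the $(j-\ell_1)$-intervals that are irregular or contain a point of $\cX_t$ outside all packets. Their total length is $\ll2^{-\eta'\ell_1}+2^{N\ell_1-\kappa t}$. By Lemma~\ref{l:count}(b), conditions (P1) and (P2) remove $O(2^{(N-c)j})$ vectors for some $c>0$.

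A vector $a\in\cQ_j$ with $x(a)\in X$ is determined by $x(a)$ and by the primitive vector $\gamma_{x(a)}^{-1}a\in\cV(X)$. By Theorem~\ref{t:3}(iii) with $s=1$, the number of such $a$ is
$$
\ll(\log j/j)^k\,\#X\,\#\cV(X).
$$
If $X$ contains an irregular point, Theorem~\ref{t:3}(i) gives $\lambda_t(y)<2\cdot2^{-\ell_0/(2n)}$ for all $y\in X$. By \eqref{e:cusp}, these packets make up a proportion $\ll2^{-\eta'\ell_0}$ of $\cX_t$. Sum \eqref{e:inj} over their points $y$ and apply Lemma~\ref{l:count}(b). For these packets we obtain
$$
\sum\#X\,\#\cV(X)\ll2^{Nj-\eta'\ell_0}\ll2^{Nj}j^{-\eta'/(2N)}.
$$
So (P3) removes $o(2^{Nj}j^{-k})$ vectors, and \eqref{e:first} is proved.

\subsection{Proof of \eqref{e:second}}

\noindent\textbf{Case (1).} Suppose that $j'-j\ge2\theta j'$. By (P1) and Lemma~\ref{l:count}(a) with $z=2^{\ell_1(j)/12}$, the number of $a\in\cP_j$ with $\alpha(a)$ in any given interval of length $\rho$ is
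$$
\ll\big(\rho2^{Nj}+2^{N\theta j}\big)j^{-k}.
$$
Use this first to count $a$, and then with $j'$ in place of $j$ to count $b$. Since $2^{N\theta j'}\le2^{N(j'-j)/2}$, we obtain \eqref{e:second}.

\medskip
\noindent\textbf{Case (2).} Otherwise $j'\le(1+3\theta)j$. Let $X$ be a packet that contains $x(a)$ for one of the pairs being counted. By (P3) this point is regular. So \eqref{e:inj} and Lemma~\ref{l:count}(a) with $z=2^{\ell_0(j)/12}\le\sqrt t$ give
\begin{equation}\label{e:V}
\#\cV(X)\ll\sqrt j\,(\log j)^{-k}.
\end{equation}

Fix $v\in\cV(X)$. Let $\cW$ be the set of vectors $w=\gamma_{x(a)}^{-1}b$, where $(a,b)$ runs through the pairs with $x(a)\in X$ and $\gamma_{x(a)}^{-1}a=v$. We claim that
\begin{equation}\label{e:W}
\#\cW\ll\big(r2^{Nj'}+\sqrt j\,\big)(\log j)^{-k}.
\end{equation}
For each $w\in\cW$ choose a pair $(a_w,b_w)$ giving it, and put $x_w=x(a_w)$. Lemma~\ref{l:move} applies to both $a_w$ and $b_w$, because $r\le2j^k2^{-Nj}$. It shows that the numbers $\alpha(a_w)-x_w$ differ from one another by at most $2^{-Nj'}$. So the numbers $\alpha(b_w)-x_w$ lie in an interval of length $2r+2^{-Nj'}$. Put $t'=t(j')$, and cover this interval by $O(r2^{Nt'}+1)$ intervals of length $2^{-Nt'}$.

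Consider the vectors $w$ for which $\alpha(b_w)-x_w$ lies in one given covering interval. Fix one of them, $w^*$, and put $y=x_{w^*}$. By Lemma~\ref{l:move}, the vectors $\gamma_yw$ are distinct elements of $\cA_{j'}^*$ whose coordinates indexed by $\cI$ are prime to $W_t$. Their roots are within $2\cdot2^{-Nt'}$ of $\alpha(b_{w^*})$. By (P3) for $b_{w^*}$, that root lies in a $t'$-interval which is regular for $j'$. By Lemma~\ref{l:count}(a) with $z=2^{\ell_0(j')/12}\le\sqrt t$, there are $\ll2^{N\ell_0(j')}(\log j)^{-k}$ such $w$. Summing over the covering intervals proves \eqref{e:W}.

Finally, $a$ and $b$ are distinct primitive vectors with $a_1,b_1>0$, so they are linearly independent. The greatest common divisor of their $2\times2$ minors is $O(2^{j+j'})$, hence at most $2^{3t}$, and it is unchanged by the action of $\Gamma$. By Theorem~\ref{t:3}(iii) with $s=2$, each $(v,w)$ comes from $\ll(\log j/j)^{2k}\#X$ pairs $(a,b)$. Multiplying this by \eqref{e:V} and \eqref{e:W} cancels the powers of $\log j$. Summing over $X$ with \eqref{e:mass}, we find that the number of pairs is
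$$
\ll|J|\,2^{Nj}j^{-2k}\big(r2^{Nj'}+\sqrt j\,\big).
$$
Since $j'\asymp j$, this proves \eqref{e:second} and Theorem~\ref{t:2}. \qed

\section{Proof of Theorem~\ref{t:1}}

By Lemma~\ref{l:fib} we may work on a standard curve.

\medskip
\noindent\textbf{Part (A).} Put $T=2^j$ and $\delta_j=\psi(2^{j-1})$. By monotonicity $\sum_j2^{nj}\delta_jj^{-k}<\infty$, and in particular $\delta_j\ll j^kT^{-n}$. We estimate the measure of the set of $x$ with $|F_a(x)|<\delta_j$ for some $\cI$-prime $a$ with $T/2\le H(a)<T$. For large $j$ every such $a$ has $a'\ne0$. By Theorem BKM, solutions with $|F_a'(x)|<T^{4/5}$ occur on a set of measure $\ll(j^kT^{-1/5})^{\eta/N}$. This is summable over $j$.

For the other solutions, divide $I$ into intervals $J$ of length $\asymp T^{-1/4}$. Fix $J$ and $a'$, and suppose that $D=\sup_J|F_a'|\ge T^{4/5}$. Since $|F_a''|\ll T$, we have $|F_a'|\ge D/2$ throughout $J$. Each $a_0$ therefore contributes measure $\ll\delta_j/D$ in $J$. The relevant $a_0$ lie in an interval of length $O(D|J|)$, and $D|J|\ge T^{1/2}$. Their number is thus $\ll D|J|$. If $0\in\cI$, the Brun--Titchmarsh inequality improves this to $\ll D|J|/j$.

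There are $\ll T^nj^{-k'}$ choices of $a'$, where $k'=\#(\cI\setminus\{0\})$. Summing over $a'$ and $J$ gives measure $\ll T^n\delta_jj^{-k}$, which is also summable. The Borel--Cantelli lemma proves (A).

\medskip
\noindent\textbf{Parts (B) and (C).} We first prove the following.
\begin{itemize}
\item[$(**)$] If $r_j>0$ and $\sum_jr_j2^{Nj}j^{-k}=\infty$, then for almost every $x\in I$ there are infinitely many $j$ such that $|x-\alpha(a)|<r_j$ for some $a\in\cP_j$.
\end{itemize}
Put $\mu_j=r_j2^{Nj}j^{-k}$. Decreasing $r_j$, we may assume that $\mu_j\le1$. Fix $J$ as in Theorem~\ref{t:2} and a large $j_1$. Choose $j_2$ so that $M=\sum_{j_1\le j\le j_2}\mu_j\ge1$. Let $R(x)$ be the number of $a\in\cP_j$, $j_1\le j\le j_2$, with $\alpha(a)\in J$ and $|x-\alpha(a)|<r_j$. The sets $\cP_j$ are disjoint, and \eqref{e:first} gives $\int R\gg|J|M$.

Two intervals of radii $r_j$ and $r_{j'}$ meet only if their centres are within $r_j+r_{j'}$, and then in measure at most $2\min\{r_j,r_{j'}\}$. By \eqref{e:second} and the inequality $\sqrt j\le j^k$,
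$$
\int R^2-\int R\ \ll\ |J|\sum_{j_1\le j\le j'\le j_2}\big(\mu_j\mu_{j'}+\mu_{j'}2^{-N(j'-j)/2}\big)\ \ll\ |J|M^2.
$$
By the Cauchy--Schwarz inequality, $R>0$ on a set of measure $\gg|J|$. This set lies in a neighbourhood of $J$ that shrinks to $J$ as $j_1\to\infty$. Hence the set of $x$ described in $(**)$ meets $J$ in measure $\gg|J|$, with a constant independent of $J$. Lebesgue's density theorem gives $(**)$.

Now choose an integer $l$ with $H(a)\le2^{j+l}$ for all $j$ and all $a\in\cA_j$, and put $\rho_j=\psi(2^{j+l})/(3\cdot2^j)$. If $a\in\cP_j$, $x\in I$ and $|x-\alpha(a)|<\rho_j$, then $|F_a(x)|<\psi(H(a))$ by \eqref{e:der}. Under the hypothesis of (B), the monotonicity of $\psi$ shows that $(**)$ applies with $r_j=\rho_j$. This proves (B).

Under the hypothesis of (C), $(**)$ applies with $r_j=\rho_j^s$. We use the Mass Transference Principle of Beresnevich and Velani \cite{BV}. It states that if $\rho_i\to0$ and the intervals with centres $y_i$ and radii $\rho_i^s$ cover almost every point of $I$ infinitely often, then the set covered infinitely often by the intervals with the same centres and radii $\rho_i$ has $\mathcal H^s$-measure $\mathcal H^s(I)$ in $I$. Since $\mathcal H^s(I)=\infty$ for $s<1$, this proves (C). \qed

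\end{document}
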